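\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{case}{Case}
\DeclareMathOperator{\wt}{wt}
\numberwithin{equation}{section}

\begin{document}
\title[Counting correspondence colorings]{Counting correspondence colorings of $K_5$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{$5$-cover} of a graph gives every vertex a list of five colors, and every edge a matching of forbidden pairs between the lists of its ends. Colorings of covers, known as correspondence colorings or DP-colorings, include list colorings, field colorings, and group colorings over arbitrary groups.

Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c used polynomials to show that a $K_5$-minor-free graph on $n$ vertices has at least $5^{n/4}$ field colorings from lists of size $5$. We remove the algebraic hypothesis and increase the bound: for $n\geqslant 3$, every $5$-cover of such a graph has at least $60\cdot(3/2)^{n-3}$ colorings. For arbitrary $5$-covers of planar graphs, the best previous bound was $2^{n/7}$, due to Dvo\v{r}\'ak and Smith-Roberge.
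\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simple graph. A \emph{cover} of $G$ consists of a list $L(v)$ for each vertex $v$ and a matching, not necessarily perfect, between $L(u)$ and $L(v)$ for each edge $uv$. Matched colors are said to \emph{conflict}. A \emph{coloring} picks one color from each list so that no two picked colors conflict. If all lists have size $k$, we speak of a \emph{$k$-cover}. This notion, called \emph{correspondence coloring} or \emph{DP-coloring}, is due to Dvo\v{r}\'ak and Postle~\cite{DP}. It contains list coloring. It also contains \emph{group coloring}, where an oriented edge $e=xy$ demands $f(y)f(x)^{-1}\neq \ell(e)$ in some group, and \emph{field coloring}, where it demands $a_ef(x)+b_ef(y)+c_e\neq 0$ in some field, with $a_e,b_e\neq 0$.

Thomassen proved that a planar graph on $n$ vertices is colorable from any lists of size $5$~\cite{T94}, and later that it has at least $2^{n/9}$ such colorings~\cite{T07}. Langhede and Thomassen~\cite{LT} obtained the same bound for $\mathbb Z_5$-colorings. Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c~\cite{BGGSZ} raised it to $5^{n/4}\approx 1.495^n$, for field colorings of $K_5$-minor-free graphs from lists of size $5$.

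The polynomial method of~\cite{BGGSZ} needs one linear equation per edge, and an arbitrary $5$-cover does not provide one. Accordingly, the bounds for covers have been much weaker. Postle and Smith-Roberge~\cite{PS} proved that every $5$-cover of a planar graph has at least $2^{n/67}$ colorings, which settled a conjecture from~\cite{LT}. Dvo\v{r}\'ak and Smith-Roberge~\cite{DS} recently improved this to $2^{n/7}\approx 1.104^n$. A theorem of Lin and Mudrock~\cite{LM} gives $5^{n/4}$ for those planar graphs that are $4$-degenerate. For $K_5$-minor-free graphs, Li and Wang~\cite{LW} showed that a coloring always exists.

We prove that the bound of~\cite{BGGSZ}, and even a slightly larger one, holds for all covers.

\begin{theorem}\label{main}
Let $G$ be a $K_5$-minor-free graph on $n\geqslant 3$ vertices. Then every $5$-cover of $G$ has at least $60\cdot(3/2)^{n-3}$ colorings. Moreover, every coloring of a clique on $j\leqslant 3$ vertices extends to at least $(3/2)^{n-j}$ colorings of $G$.
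\end{theorem}

Since $(3/2)^4>5$, this contains the main theorem of~\cite{BGGSZ}. It also applies to group colorings from lists of size $5$ in any group, Abelian or not. The base $3/2$ cannot be replaced by a number greater than $2$, and we do not determine its best value.

The proof is elementary. We color a whole stretch of the boundary of a plane graph at once, so that every remaining interior vertex loses at most two colors. To do this we jump over regions cut off by paths of length two, and we record the colorings of such a path that extend badly by a small random set.

Several ingredients have predecessors. The induction with a precolored edge is Thomassen's~\cite{T94}. A penalty for boundary lists of size $3$, and the study of precolored paths of length two, appear in~\cite{T07} and~\cite{LT}. For list coloring, such paths were examined further by Nevin~\cite{Nevin}, and colorings of a path that cost each outside vertex at most two colors were used by Axenovich, Hutchinson, and Lastrina~\cite{AHL}. The passage to $K_5$-minor-free graphs uses Wagner's theorem, as in~\cite{BGGSZ,LW}. That theorem is the only external result we need.

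\section{The results}

Throughout the paper we put
\[
\lambda=\frac32,\qquad \gamma=\frac98 .
\]
These numbers satisfy
\begin{equation}\label{constants}
\lambda^3=3\gamma,\qquad \lambda=\tfrac{32}{27}\,\gamma^2,\qquad \lambda\gamma^2<2 .
\end{equation}
Shrinking lists and adding conflicts cannot increase the number of colorings. So, whenever a list is longer than required, we shrink it without comment.

\subsection{Rooted near-triangulations}
A \emph{near-triangulation} is a $2$-connected plane graph whose inner faces are all triangles. Its outer cycle is called the \emph{boundary}, and the other vertices are \emph{interior}. A \emph{chord} always means a chord of the boundary.

A \emph{rooted near-triangulation} is a near-triangulation $G$ with boundary $xyv_1\dots v_m$, together with a cover and a coloring of the \emph{root} $xy$, such that interior lists have size $5$ and $|L(v_i)|\in\{3,4\}$ for each $i$. Its \emph{word} is the sequence $\omega=|L(v_1)|\dots|L(v_m)|$, and $r(\omega)$ is the number of maximal blocks of consecutive $3$'s in $\omega$. In words, exponents denote repetition.

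For $v\neq x,y$, let $\wt(v)=\lambda^{-1}$ if $|L(v)|=3$, and $\wt(v)=\lambda$ otherwise. Put
\[
\psi(G)=\prod_{v\neq x,y}\wt(v),\qquad \Phi(G)=\gamma^{r(\omega)+1}\psi(G).
\]
Let $Z(G)$ be the number of colorings of $G$ that extend the coloring of the root.

\begin{theorem}\label{rooted}
Every rooted near-triangulation satisfies $Z(G)\geqslant\Phi(G)$. If its word begins or ends with $3$, then $Z(G)\geqslant\frac{32}{27}\Phi(G)$.
\end{theorem}

We first record the consequence that leads to Theorem~\ref{main}.

\begin{corollary}\label{triangle}
Let $G$ be a near-triangulation bounded by a triangle, with $k$ interior vertices, each having a list of size $5$. Then every coloring of the boundary extends to at least $\lambda^k$ colorings of $G$.
\end{corollary}

\begin{proof}
We may assume that $k\geqslant1$. Delete one boundary vertex, and remove the colors conflicting with its color from the lists of its interior neighbors. This gives a rooted near-triangulation whose word consists of $4$'s, and which has $\psi=\lambda^k$. Apply Theorem~\ref{rooted}.
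\end{proof}

This argument applies Theorem~\ref{rooted} to a graph smaller than $G$, so we may use the corollary inside the induction.

\subsection{Cutting along a boundary path}
Let $H$ be a near-triangulation with no chord and with at least one interior vertex. Then the inner face at any boundary edge has an interior third vertex. Let $S$ be a subpath of the boundary that misses at least one boundary vertex, and let $p_0$ be its first vertex.

If $p_{i-1}$ is not the last vertex of $S$, let $p_i$ be the last vertex of $S$ that has a common interior neighbor with $p_{i-1}$. By the remark above, $p_i$ comes after $p_{i-1}$. For each common interior neighbor $u$, the path $p_{i-1}up_i$ and the part of $S$ from $p_{i-1}$ to $p_i$ bound a disc, and these discs are nested. Let $u_i$ be the neighbor giving the largest disc, and let $K_i$ be the subgraph drawn in that closed disc. The process stops at the last vertex $p_h$ of $S$, where $h\geqslant0$.

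We call $K_1,\dots,K_h$ the \emph{pieces} and $u_1,\dots,u_h$ the \emph{hubs} of $S$. Since $H$ has no chord, every chord of $K_i$ is incident with $u_i$. The hubs are distinct, because $p_i$ and $p_j$ have no common interior neighbor when $j\geqslant i+2$. Hence, replacing $S$ by $p_0u_1p_1\dots u_hp_h$ in the boundary gives a cycle. It bounds a near-triangulation $H^*$, and the inner faces of $H$ are partitioned among $H^*$ and the pieces.

\begin{lemma}\label{cut}
Each hub has exactly two neighbors in $\{p_0,\dots,p_h\}$, and each interior vertex of $H^*$ has at most one. Furthermore, the following graphs are near-triangulations:
\begin{itemize}
\item[(i)] $H^*-\{p_0,\dots,p_{h-1}\}$, if $h\geqslant 1$;
\item[(ii)] $H^*-\{p_0,\dots,p_h\}$, if $S$ misses at least two boundary vertices of $H$.
\end{itemize}
In both, an interior vertex of $H^*$ lies on the new boundary exactly when it has a deleted neighbor.
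\end{lemma}

\begin{proof}
Let $z$ be a vertex of $H^*$ that is interior in $H$ and adjacent to $p_i$ and $p_j$, with $i<j$. Then $j=i+1$ by the choice of $p_{i+1}$, and $z$ lies in $K_j$ by the choice of $u_j$. So $z=u_j$, which proves the first assertion.

It follows, as $H$ has no chord, that no chord of $H^*$ is incident with any $p_i$. Thus the neighbors of $p_i$ in $H^*$ form a path $P_i$ which joins its two neighbors on the boundary of $H^*$, and whose inner vertices are interior in $H^*$. Different paths $P_i$ share no inner vertex. Deleting $p_i$ replaces it on the boundary by the inner vertices of $P_i$. In both (i) and (ii), the resulting closed walk repeats no vertex, and it contains at least two boundary vertices and one interior vertex of $H$. So it is a cycle.
\end{proof}

\subsection{Caps}
A \emph{cap} is a near-triangulation $K$ with boundary $ups_1\dots s_aq$, where $a\geqslant0$, all of whose chords are incident with $u$. It comes with a cover in which $s_1,\dots,s_a,q$ have lists of size $3$ and interior vertices have lists of size $5$. The lists of $u$ and $p$ are arbitrary. If $K$ has $k$ interior vertices, we put $\Psi(K)=\lambda^{k-a}$ and
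\[
\tau(K)=\begin{cases}
1&\text{if $K$ has no chord and $a=0$,}\\
\gamma^2&\text{if $K$ has no chord and $a\geqslant1$,}\\
\lambda&\text{if $K$ has a chord and $a=1$,}\\
\lambda\gamma^2&\text{if $K$ has a chord and $a\geqslant2$.}
\end{cases}
\]
In the third case we call $K$ a \emph{fan}. Note that $\tau(K)\geqslant\gamma^2$ whenever $a\geqslant1$.

Let $W_K(c,\alpha,\beta)$ be the number of colorings of $K$ that give $p,u,q$ the colors $c,\alpha,\beta$, respectively. A pair $(\alpha,\beta)\in L(u)\times L(q)$ is \emph{admissible} for $c$ if $\alpha$ conflicts with neither $c$ nor $\beta$. A \emph{column} is a set of the form $L(u)\times\{\beta\}$. A set of pairs is \emph{small} if it has at most two elements, and their first coordinates are distinct.

\begin{lemma}\label{cap}
For every cap $K$ and every $c\in L(p)$ there is a random set $F\subseteq L(u)\times L(q)$ such that
\begin{equation}\label{capbound}
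W_K(c,\alpha,\beta)\geqslant \tau(K)\Psi(K)\Pr[(\alpha,\beta)\notin F]
\end{equation}
for all pairs admissible for $c$. The set $F$ is always a column if $K$ has no chord, and always small if $K$ has a chord.
\end{lemma}

Let us explain how the lemma is used when $|L(u)|=5$. Let $w_K(c,\beta)$ be the minimum of $W_K(c,\alpha,\beta)$ over all $\alpha$ for which $(\alpha,\beta)$ is admissible. There are three columns. A column misses two of them, and a small set misses at least one. Summing \eqref{capbound} over $\beta$ and using $2>\lambda\gamma^2$, we get
\begin{equation}\label{step}
\sum_{\beta\in L(q)}w_K(c,\beta)\geqslant g(K)\,\lambda\Psi(K),\qquad\text{where }
g(K)=\begin{cases}1&\text{if $K$ is a fan,}\\ \gamma^2&\text{otherwise.}\end{cases}
\end{equation}

We prove Lemma~\ref{cap} and Theorem~\ref{rooted} together, by induction on the number of vertices. For the lemma we assume both statements for smaller graphs. For the theorem we may also use the lemma for graphs of the same order.

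\begin{proof}[Proof of Lemma~\ref{cap}]
Write $\tau=\tau(K)$ and $\Psi=\Psi(K)$. For a smaller cap $K_i$ we write $a_i,k_i,\tau_i,\Psi_i$ for its parameters.

\begin{case}
The cap has a chord.
\end{case}

Let $us_j$ be the chord with $j$ largest. It splits $K$ into a cap $K_1$ running from $p$ to $s_j$ and a chordless cap $K_2$ running from $s_j$ to $q$. As $|L(s_j)|=3$, the graph $K_2$ is also a cap when read from $q$ to $s_j$. We have $a=a_1+a_2+1$, so $\Psi_1\Psi_2=\lambda\Psi$. If $a\geqslant 2$, then $a_1\geqslant1$ or $a_2\geqslant1$. Hence, in all cases,
\[
\tau_1\tau_2\Psi_1\Psi_2\geqslant\tau\Psi .
\]

Let $F_1$ be the random set for $K_1$ and $c$. For each $\alpha\in L(u)$ not conflicting with $c$, let $T_\alpha$ be the set of colors $\rho\in L(s_j)$ that do not conflict with $\alpha$ and satisfy $(\alpha,\rho)\notin F_1$. For every admissible pair we have
\begin{equation}\label{compose}
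W_K(c,\alpha,\beta)\geqslant\tau_1\Psi_1\,\mathbb E\sum_{\rho\in T_\alpha}W_{K_2}(\rho,\alpha,\beta).
\end{equation}

Fix an outcome of $F_1$. Then every $T_\alpha$ is non-empty, and $|T_\alpha|=1$ for at most two colors $\alpha$. Indeed, if $F_1$ is a column, then each $\alpha$ conflicts with at most one of the two remaining colors of $s_j$, and each of these conflicts with at most one $\alpha$. If $F_1$ is small, then each $\alpha$ is compatible with at least two colors of $s_j$, and $F_1$ excludes at most one of them, for at most two values of $\alpha$.

Suppose that $|T_\alpha|\geqslant2$. Apply the lemma to $K_2$ read from $q$, with the color $\beta$ at $q$. Its random column excludes at most one element of $T_\alpha$, so the sum in \eqref{compose} is at least $\tau_2\Psi_2$.

Suppose that $T_\alpha=\{\rho\}$. Apply the lemma to $K_2$ read from $s_j$, with the color $\rho$ at $s_j$. It gives a random color $\beta_\alpha\in L(q)$ such that, for every $\beta$ not conflicting with $\alpha$, the sum is at least $\tau_2\Psi_2\Pr[\beta\neq\beta_\alpha]$.

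Now sample first $F_1$ and then the colors $\beta_\alpha$, and put $F=\{(\alpha,\beta_\alpha):|T_\alpha|=1\}$. This set is small, and \eqref{capbound} follows from \eqref{compose}.

\begin{case}
The cap has no chord.
\end{case}

If $K$ has no interior vertex, then it is the triangle $upq$ and $\tau=\Psi=1$. We take for $F$ the column of the color of $q$ that conflicts with $c$, or any column if there is no such color.

Otherwise, cut $K$ along $S=ps_1\dots s_aq$. The pieces $K_1,\dots,K_h$ are smaller caps, and $p_h=q$. Let $K'$ be the near-triangulation from Lemma~\ref{cut}(i), rooted at $qu$.

Fix colors $\mathbf c=(c_0,\dots,c_{h-1})$ for $p_0,\dots,p_{h-1}$, with $c_0=c$, and remove the colors conflicting with them from the lists of $K'-\{q,u\}$. The hubs $u_1,\dots,u_{h-1}$ keep three colors. All other non-root boundary vertices, including $u_h$, keep four. With these lists, $\psi(K')$ equals $\psi'=\lambda^{k'-2(h-1)}$, where $k'=|V(K')|-2$. Since $k=k'+\sum k_i$ and $a=h-1+\sum a_i$, we have
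\begin{equation}\label{identity}
\lambda^{h-1}\psi'\,\Psi_1\cdots\Psi_h=\Psi .
\end{equation}

Let $F_h$ be the random set for $K_h$ and $c_{h-1}$. For a pair $(\alpha,\beta)$ admissible for $c$, let $N$ be the number of colorings $f$ of $K'$ from the reduced lists with $f(u)=\alpha$, $f(q)=\beta$ and $(f(u_h),\beta)\notin F_h$. None of $p_1,\dots,p_{h-1}$ is adjacent to $u$, and an edge from one of $p_0,\dots,p_{h-1}$ to $q$ can only belong to $K_h$. The pieces are colored independently once $\mathbf c$ and $f$ are given. Therefore
\begin{equation}\label{sumc}
W_K(c,\alpha,\beta)\geqslant\sum_{\mathbf c}w(\mathbf c)\,\Psi_h\,\mathbb E[\tau_hN],\qquad\text{where }
w(\mathbf c)=\prod_{i=1}^{h-1}w_{K_i}(c_{i-1},c_i).
\end{equation}

We claim that for each $\mathbf c$ and each outcome of $F_h$ there are numbers $\pi(\beta)\geqslant0$, not depending on $\alpha$, with
\begin{equation}\label{claim}
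\sum_{\beta\in L(q)}\pi(\beta)\leqslant1\qquad\text{and}\qquad \tau_hN\geqslant\tau\psi'\,(1-\pi(\beta)).
\end{equation}

Suppose that $K_h$ has no chord. Let $\pi(\beta)=1$ if $F_h$ is the column of $\beta$, and $\pi(\beta)=0$ otherwise. When $\pi(\beta)=0$, the set $F_h$ imposes no condition and Theorem~\ref{rooted} applies to $K'$. If $h\geqslant2$, the word of $K'$ contains a $3$, so $N\geqslant\gamma^2\psi'$. If $h=1$, then $\tau_h=\tau$ and $N\geqslant\psi'$. Either way, \eqref{claim} holds.

Suppose that $K_h$ has a chord. Then $F_h$ is small and $\tau_h\geqslant\lambda$. Let $\pi(\beta)$ be half the number of pairs in $F_h$ with second coordinate $\beta$. If $\pi(\beta)=0$, then $\tau_hN\geqslant\lambda\gamma\psi'\geqslant\gamma^2\psi'$. If $\pi(\beta)=1/2$, remove the one excluded color from the list of $u_h$. This divides $\psi'$ by $\lambda^2$ and puts a $3$ in the word, so
\[
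\tau_hN\geqslant\lambda\cdot\gamma^2\lambda^{-2}\psi'\geqslant\tfrac12\gamma^2\psi' .
\]
If $\pi(\beta)=1$, there is nothing to prove. Since $\tau\leqslant\gamma^2$, the claim follows.

By \eqref{step}, we have $\sum_{\mathbf c}w(\mathbf c)\geqslant\lambda^{h-1}\Psi_1\cdots\Psi_{h-1}$. Let $\bar\pi$ be the average of $\pi$ over $F_h$ and over $\mathbf c$, the latter weighted by $w(\mathbf c)$. Then \eqref{identity}, \eqref{sumc} and \eqref{claim} give
\[
W_K(c,\alpha,\beta)\geqslant\tau\Psi\,(1-\bar\pi(\beta)).
\]
As $\sum_\beta\bar\pi(\beta)\leqslant1$, there is a random column $F$ which equals the column of $\beta$ with probability at least $\bar\pi(\beta)$, for every $\beta$. It satisfies \eqref{capbound}.
\end{proof}

\subsection{The number of colorings of a near-triangulation}
\setcounter{case}{0}

\begin{proof}[Proof of Theorem~\ref{rooted}]
Let $\omega$ be the word of $G$.

\begin{case}
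The graph $G$ has a chord.
\end{case}

The chord splits $G$ into $G_1$, which contains the root, and $G_2$. Color $G_1$ first, and then $G_2$ with the chord as its root. The word $\omega_2$ of $G_2$ is a segment of $\omega$, and the word $\omega_1$ of $G_1$ is obtained by deleting this segment. The deletion can merge at most one pair of blocks, so $r(\omega)\leqslant r(\omega_1)+r(\omega_2)+1$. Also $\psi(G)=\psi(G_1)\psi(G_2)$, and hence $\Phi(G)\leqslant\Phi(G_1)\Phi(G_2)$. An end letter of $\omega$ is an end letter of $\omega_1$ or of $\omega_2$. Both assertions follow by induction.

From now on $G$ has no chord.

\begin{case}
The word consists of $3$'s.
\end{case}

Here $G$ is a chordless cap with $u=x$, $p=y$, $q=v_m$, and $\Psi(G)=\lambda\psi(G)$. At least two colors of $v_m$ do not conflict with the color of $x$, and the random column of Lemma~\ref{cap} excludes at most one of them. So $Z(G)\geqslant\lambda\psi(G)=\frac{32}{27}\Phi(G)$, by \eqref{constants}.

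\medskip
In the remaining cases $\omega$ contains a $4$. If $G$ has no interior vertex, then it is a triangle and $Z(G)\geqslant2>\gamma\lambda=\Phi(G)$. So assume that $G$ has an interior vertex.

We will cut $G$ along a subpath $S$ of $v_1\dots v_m$, chosen so that the neighbors of $S$ on $v_1\dots v_m$ have lists of size $4$. Let $e\in\{0,1,2\}$ be the number of these neighbors, and let $G'$ be the near-triangulation from Lemma~\ref{cut}(ii), rooted at $xy$. After we color $p_0,\dots,p_h$ and remove the conflicting colors, the hubs and the $e$ neighbors keep three colors, and the other new boundary vertices keep four. Let $\omega'$ be the resulting word.

If $S$ contains the first block of $3$'s of $\omega$ and ends with it, then
\begin{equation}\label{blocks}
r(\omega')\geqslant r(\omega)-1,
\end{equation}
because all later blocks lie in a common suffix of $\omega$ and $\omega'$.

Suppose that all vertices of $S$, except possibly $p_0$, have lists of size $3$. Then the pieces are caps. Each $p_i$ with $i\geqslant 1$ has weight $\lambda^{-1}$, and the weights of the hubs and of the $e$ neighbors drop by a factor $\lambda^2$. Thus
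\[
\psi(G)=\wt(p_0)\,\lambda^{2e}\,\psi(G')\prod_{i=1}^h\lambda\Psi(K_i).
\]
In each application none of $p_1,\dots,p_h$ is adjacent to $x$ or $y$. Let $n_0$ be a lower bound on the number of colors of $p_0$ compatible with the root, and put $g=\prod_i g(K_i)$. Given colors $c_0,\dots,c_h$ of $p_0,\dots,p_h$, the graph $G'$ has at least $\Phi(G')$ colorings, and each extends to the pieces in at least $\prod_i w_{K_i}(c_{i-1},c_i)$ ways. Summing over $c_h,\dots,c_1$ by \eqref{step}, and then over $c_0$, we obtain
\begin{equation}\label{ratio}
\frac{Z(G)}{\Phi(G)}\geqslant\frac{n_0\,g}{\wt(p_0)\,\lambda^{2e}}\;\gamma^{r(\omega')-r(\omega)} .
\end{equation}

\begin{case}
The word begins or ends with $3$.
\end{case}

By symmetry it begins with $3$. Let $S$ be the first block of $3$'s. Then $n_0=2$, $\wt(p_0)=\lambda^{-1}$ and $e=1$. By \eqref{blocks} and \eqref{ratio}, we get $Z(G)/\Phi(G)\geqslant2/(\lambda\gamma)=32/27$.

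\medskip
From now on $\omega$ begins and ends with $4$, and we need only $Z(G)/\Phi(G)\geqslant1$.

\begin{case}
The word is $4$ or $44$, or begins with $444$.
\end{case}

Let $S$ be the single vertex $v_1$. If $\omega=4$, then $n_0=2$, $e=0$ and $r(\omega')=r(\omega)=0$, so the ratio is at least $2/\lambda>1$. Otherwise $n_0=3$, $e=1$, and $v_2$ forms a new block of $3$'s. The ratio is then at least $3\gamma/\lambda^3=1$.

\medskip
Every remaining word begins with $4^i3^j4$, where $i\in\{1,2\}$ and $j\geqslant1$. In each of the cases below, \eqref{blocks} applies.

\begin{case}
We have $j\geqslant2$.
\end{case}

Let $S$ be the first block of $3$'s. Then $h\geqslant1$, $n_0=3$, $\wt(p_0)=\lambda^{-1}$ and $e=2$, so the ratio is at least $3g/(\lambda^3\gamma)=g/\gamma^2$. This suffices unless $K_1$ is a fan.

So let $K_1$ have boundary $u_1p_0sp_1$ and the chord $u_1s$. By Corollary~\ref{triangle}, every coloring of these four vertices extends to $K_1$ in at least $\lambda\Psi(K_1)$ ways. Add conflicts so that the matchings on $p_0s$, $p_1s$, $p_0u_1$ and $p_1u_1$ have three pairs each. Call $(c_0,c_1)\in L(p_0)\times L(p_1)$ \emph{aligned} if $c_0$ and $c_1$ conflict with the same color of $s$. There are three aligned pairs. Each leaves two colors for $s$, so every color of $u_1$ compatible with $c_0$ and $c_1$ extends to $s$.

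Since $3+3>5$, some pair $(c_0^*,c_1^*)$ conflicts with only one color of $u_1$. If this pair is not aligned, it leaves one color for $s$, and at least three of the four remaining colors of $u_1$ are compatible with that color. We take them as the list of $u_1$ in $G'$, and so have a fourth usable pair. If the pair is aligned, then for this pair $u_1$ keeps four colors in $G'$. This multiplies $\psi(G')$ by $\lambda^2>2$ and does not affect \eqref{blocks}, so the pair counts at least twice.

For each usable pair, sum over the colors of $p_2,\dots,p_h$ as before. In both situations the factor $n_0g(K_1)=3$ in our estimate is replaced by $4$, and the ratio is at least $4/(\lambda^3\gamma)=256/243$.

\begin{case}
The word begins with $434$.
\end{case}

Let $S=v_1v_2$. Its only piece is bounded by a triangle, so $g=\gamma^2$. With $n_0=3$, $\wt(p_0)=\lambda$ and $e=1$, the ratio is at least $3\gamma^2/(\lambda^3\gamma)=1$.

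\begin{case}
The word begins with $4434$.
\end{case}

Let $S=v_1v_2v_3$, so that $e=1$ and $h\in\{1,2\}$. Here we count directly. If the pieces have $k_0$ interior vertices in total, then $\psi(G)=\lambda^{k_0+2h+3}\psi(G')$, and \eqref{blocks} gives
\[
\Phi(G)\leqslant\gamma\lambda^{k_0+2h+3}\,\Phi(G').
\]
Fix three colors of $v_1$ compatible with the color of $y$.

Suppose that $h=2$. Each of the four colors of $v_2$ is compatible with at least two of the three colors of $v_1$, and with at least two colors of $v_3$. Some color of $v_2$ is compatible with all three colors of $v_1$, and some color with all three colors of $v_3$. Hence $S$ has at least $16+2+2=20$ colorings. Both pieces are bounded by triangles, so Corollary~\ref{triangle} gives $Z(G)\geqslant20\lambda^{k_0}\Phi(G')$. The ratio is at least $20/(\gamma\lambda^7)=20480/19683$.

Suppose that $h=1$. The non-adjacent vertices $v_1,v_3$ can be colored in $9$ ways. Fix one of them, together with a coloring of $G'$. After removing the colors conflicting with that of $v_1$, the graph $K_1-v_1$ is a near-triangulation rooted at $v_3u_1$, with word $4^t3$ for some $t\geqslant0$. By induction and \eqref{constants}, it has at least $\frac{32}{27}\gamma^2\lambda^{k_0-1}=\lambda^{k_0}$ colorings. So $Z(G)\geqslant9\lambda^{k_0}\Phi(G')$, and the ratio is at least $9/(\gamma\lambda^5)=256/243$.

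This exhausts all cases and finishes the joint induction.
\end{proof}

\subsection{$K_5$-minor-free graphs}
Let $V_8$ be the cubic graph formed by an $8$-cycle and its four long diagonals. A graph $G_1\cup G_2$ is obtained by \emph{pasting} $G_1$ and $G_2$ along the subgraph $G_1\cap G_2$.

\begin{theorem}[Wagner,~\cite{Wagner}]\label{wagner}
An edge-maximal $K_5$-minor-free graph on at least three vertices arises from plane triangulations and copies of $V_8$ by repeated pasting along edges and triangles.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Adding edges with empty matchings does not change the colorings, so we may assume that $G$ is edge-maximal. By Theorem~\ref{wagner}, it is enough to prove both assertions for triangulations and for $V_8$, and to show that pasting preserves them.

In a plane triangulation, Corollary~\ref{triangle} applied to the two sides of a triangle shows that every coloring of that triangle has at least $\lambda^{n-3}$ extensions. A triangle has at least $5\cdot4\cdot3=60$ colorings. A smaller clique lies in a triangle, whose other vertices can be colored in turn with at least $3>\lambda$ choices each. So both assertions hold.

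In $V_8$, color the vertices greedily, starting with the given clique, if any. Every vertex not in that clique has at least $2>\lambda$ choices. When nothing is precolored, the first three vertices have at least $5$, $4$ and $3$ choices.

Finally, let $G$ be obtained by pasting $G_1$ and $G_2$, each of which satisfies both assertions. Every coloring of $G_1$ colors the common clique, and so extends to $G$ in at least $\lambda^{n-|V(G_1)|}$ ways. This gives the first assertion for $G$. Any clique of $G$ lies in one of the two parts, say in $G_1$, and the second assertion follows in the same way.
\end{proof}

\section{Discussion}
We end with the question of the right base. Birkhoff and Lewis~\cite{BL} showed that a planar graph on $n\geqslant3$ vertices has at least $60\cdot2^{n-3}$ proper $5$-colorings. Equality holds for the triangulations obtained from a triangle by repeatedly inserting a vertex into a face. The best base for $5$-covers therefore lies between $3/2$ and $2$.

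For the second assertion of Theorem~\ref{main}, the base $2$ is impossible. Color one face of the octahedron with $4,5,6$. Give each of the other three vertices the list consisting of $1,2,3$ and the colors of its two precolored neighbors. There are exactly six extensions. Pasting many copies along the precolored face gives $K_5$-minor-free graphs with exactly $6^{(n-3)/3}$ extensions. So an argument that treats separating triangles by their worst coloring, as ours does, cannot pass $6^{1/3}\approx1.817$.

Our main loss occurs in \eqref{step}. There we keep only those colors of $q$ that work for every admissible color of the hub, and in a fan there may be just one. The other colors of $q$ can leave the hub with a list of size $2$. Using them would require a version of Theorem~\ref{rooted} that allows many such lists on the boundary. We were unable to prove or disprove the optimal statement, and we leave it as a conjecture.

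\begin{conjecture}
Every $5$-cover of a $K_5$-minor-free graph on $n\geqslant3$ vertices has at least $60\cdot2^{n-3}$ colorings.
\end{conjecture}

\end{document}
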